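\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amscd, eucal}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\CBbb}{\mathbb C}
\newcommand{\QBbb}{\mathbb Q}
\newcommand{\RBbb}{\mathbb R}
\newcommand{\ZBbb}{\mathbb Z}
\newcommand{\EBbb}{\mathbb E}
\newcommand{\LBbb}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\Tor}{\mathcal I}
\newcommand{\PTor}{{\mathcal P}{\mathcal I}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
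\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Flat connections and the Torelli group]
{The Harder-Narasimhan stratification of flat $\SL(2,\CBbb)$ connections and the action of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Daskalopoulos, Wentworth, and Wilkin on the action of the Torelli group on the equivariant cohomology of the $\SL(2,\CBbb)$ representation variety of a closed surface. Flat connections are stratified by the Harder-Narasimhan type of the underlying holomorphic bundle. The Szeg\H{o} kernel shows that the open stratum has the homotopy type of the space of semistable bundles, and the other strata are described by solving linear equations. The proof uses no Higgs bundles, harmonic maps, or gradient flows.
\end{abstract}

\maketitle

\section{Introduction}

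Atiyah and Bott showed that the equivariant cohomology of the space of semistable bundles on a Riemann surface is generated by characteristic classes of the universal bundle \cite{AB}. Classes of this kind are fixed by the Torelli group. Daskalopoulos, Wentworth, and Wilkin found that the space of flat $\SL(2,\CBbb)$ connections carries further classes, on which the Torelli group acts by Prym representations \cite{DWW}. The purpose of this paper is to deduce their theorem directly from that of Atiyah and Bott.

We begin with the notation of \cite{DWW}. Let $M$ be a closed oriented surface of genus $g\geq 2$ with base point $p$. Put $\pi=\pi_1(M,p)$ and $G=\SL(2,\CBbb)$, and let $G$ act on $\Hom(\pi,G)$ by conjugation. The equivariant cohomology of the character variety $\X_0(\pi)$ is by definition
$$
H^\ast_{eq.}(\X_0(\pi))=H^\ast_G(\Hom(\pi,G)).
$$
Coefficients are rational throughout. The mapping class group acts on this ring through automorphisms of $\pi$. The group $\Gamma_2=H^1(M,\ZBbb/2)=\Hom(\pi,\{\pm1\})$ acts by multiplying representations by characters. The latter action commutes with that of the Torelli group $\Tor(M)$, which consists of the mapping classes acting trivially on $H_1(M,\ZBbb)$.

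An element $1\neq\gamma\in\Gamma_2$ determines a double cover $M_\gamma\to M$. Let $W_\gamma^-\subset H^1(M_\gamma)$ be the $(-1)$-eigenspace of the deck transformation; its dimension is $2g-2$. An element of $\Tor(M)$ has two lifts to $M_\gamma$, so it acts on $W_\gamma^-$ up to sign. For even $q$ it therefore acts on
$$
V(q,\gamma)=\Lambda^qW_\gamma^-.
$$
The \emph{Prym-Torelli group} $\PTor(M)\subset\Tor(M)$ consists of the elements that act by $\pm I$ on every $W_\gamma^-$. Finally, the characters of $\Gamma_2$ are $\chi_\gamma(\delta)=(-1)^{\langle\gamma\cup\delta,[M]\rangle}$, $\gamma\in\Gamma_2$. A subscript $\gamma$ on a representation of $\Gamma_2$ will denote its $\chi_\gamma$-isotypical part.

\begin{theorem}[{\cite[Thm.\ 1.1]{DWW}}]\label{T:main}
Let $S=\{2,4,\ldots,2g-4\}$.
\begin{enumerate}
\item The action of $\Tor(M)$ on $H^\ast_{eq.}(\X_0(\pi))^{\Gamma_2}$ is trivial.
\item For $q\in S$ there is a decomposition of representations of $\Tor(M)$,
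$$
H^{6g-6-q}_{eq.}(\X_0(\pi))=H^{6g-6-q}_{eq.}(\X_0(\pi))^{\Gamma_2}\oplus\bigoplus_{1\neq\gamma\in\Gamma_2}V(q,\gamma),
$$
in which $V(q,\gamma)$ is the $\chi_\gamma$-isotypical part. The group $\PTor(M)$ acts trivially on $H^\ast_{eq.}(\X_0(\pi))$. For $g>2$ it is the whole kernel of the action of $\Tor(M)$, and this action is non-trivial.
\item For $q\notin S$ the action of $\Tor(M)$ on $H^{6g-6-q}_{eq.}(\X_0(\pi))$ is trivial.
\end{enumerate}
\end{theorem}

In \cite{DWW} the summands in (2) are labelled by means of a homology basis. Labelling them by the intersection form makes that choice unnecessary.

The original proof first replaces $\Hom(\pi,G)$ by the space of semistable Higgs bundles. This requires the non-abelian Hodge correspondence, a retraction constructed from the harmonic map flow, and the convergence of the Yang-Mills-Higgs flow \cite{Wi}. It then applies the Morse theory of \cite{DWWW} on the singular space of all Higgs bundles, whose strata have no normal bundles.

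We work instead with the inclusion of the space $\F$ of flat connections in the space $\A$ of all $G$-connections. Choose a complex structure on $M$. Let $\A_0\subset\A$ be the set where the underlying holomorphic bundle is semistable. For $d\geq1$ let $\A_d$ be the set where it has a line subbundle of degree $d$, and put $\F_d=\F\cap\A_d$. The proof rests on three facts.
\begin{enumerate}
\item[(a)] The inclusion $\F_0\hookrightarrow\A_0$ is a homotopy equivalence.
\item[(b)] For $d\geq1$, $\F$ is smooth along $\F_d$ and transverse to $\A_d$.
\item[(c)] For $1\leq d\leq g-1$, $\F_d$ has the equivariant cohomology of a $\Gamma_2$-cover of the symmetric product $S^{2g-2-2d}M$. For $d\geq g$ it is empty.
\end{enumerate}
Each comes down to a linear $\dbar$-equation. All singularities of $\F$ lie in $\F_0$, and by (a) they never have to be examined. Given (a)--(c), the theorem follows by comparing the Thom-Gysin sequences of $\F$ and $\A$. Apart from standard facts about Riemann surfaces and elliptic operators, the only input is the theorem of Atiyah and Bott, stated below as Theorem \ref{T:ab}.

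Several ingredients come from earlier work. The $\F_d$ are the rank two case of Simpson's oper stratification, and the fibrations of the strata over spaces of Hodge bundles appear in \cite{Si}; see \cite{DFT} for their description by branched projective structures. The corresponding stratification of the Higgs moduli space is used in \cite[Sect.\ 4]{DWW} to compute ordinary cohomology. The covers of symmetric products and their cohomology are due to Hitchin \cite[Sect.\ 7]{H}. Generation by universal classes is proved one stratum at a time, with Macdonald's generators \cite{Mac} as input, in \cite{HT} and \cite{DWWW}. The connection attached to a Szeg\H{o} kernel is taken from Ben-Zvi and Biswas \cite{BB}, who build on work of Fay and Faltings. Our contribution is to use this connection to prove (a), and so to carry out the whole computation on flat connections. In another direction, Larsen \cite{La} has determined, up to commensurability, the kernel of the mapping class group action for the smooth twisted $\SL(n,\CBbb)$ character varieties, using Higgs bundles and endoscopy.

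In Section \ref{S:flat} we prove (a)--(c) and compute the equivariant cohomology of $\F$ as a representation of $\Gamma_2$. In Section \ref{S:torelli} we identify the action of the Torelli group and prove Theorem \ref{T:main}.

\section{Cohomology of the space of flat connections}\label{S:flat}

\subsection{Definitions and equivariant cohomology}
Let $E=M\times\CBbb^2$, and let $\End_0E$ be its bundle of traceless endomorphisms. Let $\A$ be the affine space of $G$-connections on $E$, let $\F\subset\A$ be the subset of flat connections, and let $\G=\Map(M,G)$. As in \cite[Sect.\ 14]{AB}, connections are of Sobolev class $L^2_k$ and gauge transformations of class $L^2_{k+1}$, for a fixed large $k$. Every flat connection and every $\dbar$-operator is gauge equivalent to a smooth one.

Since all $G$-bundles on $M$ are trivial, holonomy makes $\F$ a principal bundle over $\Hom(\pi,G)$ for the group of gauge transformations equal to $I$ at $p$. Hence
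\begin{equation}\label{E:hol}
H^\ast_{eq.}(\X_0(\pi))=H^\ast_\G(\F).
\end{equation}
The maps from the universal cover of $M$ to $G$ that transform under $\pi$ by some character $\delta\in\Gamma_2$ form an extension $\widehat\G$ of $\Gamma_2$ by $\G$. This group acts on $\A$ by the usual formula, and a lift of $\delta$ takes $(E,D)$ to a connection isomorphic to $(E,D)\otimes\delta$. Thus $\Gamma_2$ acts on the $\G$-equivariant cohomology of every $\widehat\G$-invariant subset of $\A$, compatibly with \eqref{E:hol}.

Fix a complex structure $J$ on $M$, with canonical bundle $K$. The $(0,1)$-part $D''$ of a connection $D$ makes $E$ a holomorphic bundle. This bundle has at most one holomorphic line subbundle $L$ of positive degree, because a second one would map non-trivially to $E/L=L^{-1}$. We say that $D$ has \emph{type} $d=\deg L$ if $L$ exists, and type $0$ otherwise. Let $\A_d$ be the set of connections of type $d$, and put $\F_d=\F\cap\A_d$. The notations $\A_{\leq d}$, $\F_{<d}$, etc.\ stand for the corresponding unions. All these sets are $\widehat\G$-invariant.

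Let $\EBbb$ be the pull-back of $E$ to $\A\times M$. It is a $\G$-equivariant bundle.

\begin{theorem}[{\cite[Sects.\ 2, 7, 10]{AB}}]\label{T:ab}
The ring $H^\ast_\G(\A)$ is generated by the slant products $c_2(\EBbb)/z$, $z\in H_\ast(M)$. For each $d\geq0$, the restriction $H^\ast_\G(\A)\to H^\ast_\G(\A_{\leq d})$ is surjective.
\end{theorem}

Atiyah and Bott use $\dbar$-operators and the $\SU(2)$ gauge group. This makes no difference, since $D\mapsto D''$ is an affine projection and $\G$ retracts onto that group. The bundle $\End_0\EBbb$ is $\widehat\G$-equivariant and $c_2(\End_0\EBbb)=4c_2(\EBbb)$. So $\Gamma_2$ acts trivially on $H^\ast_\G(\A)$.

An equivariant map that is an ordinary homotopy equivalence induces an isomorphism on equivariant cohomology. Our homotopy equivalences will come from the following observation.

\begin{lemma}\label{L:convex}
Let $Y$ be a metrizable space and $\mathcal H$ a Hilbert space, and let $X\subset Y\times\mathcal H$ have convex fibers over $Y$.
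\begin{enumerate}
\item If $X\to Y$ has a continuous section near each point, then it is a homotopy equivalence.
\item Suppose the fibers are defined by equations $P_yv=w_y$, where $P_y$ is a bounded operator to a fixed Hilbert space, and $P_y$, $w_y$ are norm continuous in $y$. If $P_{y_0}$ is surjective, there is a continuous section near $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), patch the sections by a partition of unity, and retract $X$ linearly onto the resulting section. For (2), take $v=P_y^\ast(P_yP_y^\ast)^{-1}w_y$.
\end{proof}

\subsection{The semistable stratum}

\begin{proposition}\label{P:open}
The inclusion $\F_0\hookrightarrow\A_0$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of semistable operators $D''=\dbar+\alpha$, which is open in the space of all $\dbar$-operators on $E$ with traceless $\alpha$. Then $\A_0=\mathcal C\times\Omega^{1,0}(\End_0E)$, and $D=D''+\partial+a$ is flat if and only if
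$$
D''a=-\partial\alpha.
$$
The fibers of $\F_0\to\mathcal C$ are therefore convex. By Lemma \ref{L:convex} (1), it is enough to find a section near each $D''\in\mathcal C$. If $E$ is stable, the cokernel $H^1(K\otimes\End_0E)=H^0(\End_0E)^\ast$ of the operator $a\mapsto D''a$ vanishes, and Lemma \ref{L:convex} (2) applies.

Otherwise, $E$ is an extension of two line bundles of degree zero. A generic line bundle of degree $g-1$ has no cohomology, so we can choose $N\in\Pic^{g-1}(M)$ such that $U=E\otimes N$ has $H^0(U)=H^1(U)=0$. We may assume that $D''$ is smooth. Let $B$ be a finite dimensional complex space of smooth forms that is complementary to the image of $D''$ in $\Omega^{0,1}(\End_0E)$. The map $(h,\beta)\mapsto h\cdot(D''+\beta)$ on $\G\times B$ is a submersion at $(I,0)$. So it suffices to construct a section over the holomorphic family $D''+\beta$, for small $\beta\in B$. For such $\beta$, the bundle $U$ still has no cohomology.

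Let $\Delta\subset M\times M$ be the diagonal, and put $\mathcal K=U\boxtimes(U^\ast\otimes K)$. Taking the residue along $\Delta$ gives an exact sequence
$$
0\lra\mathcal K\lra\mathcal K(\Delta)\lra\End U\lra0.
$$
By the K\"unneth formula, $\mathcal K$ has no cohomology. Hence the identity of $U$ lifts to a unique section $\mathfrak s$ of $\mathcal K(\Delta)$, the \emph{Szeg\H{o} kernel} (cf.\ \cite{BB}). The direct images of $\mathcal K$ on the base of the family vanish by base change, so $\mathfrak s$ is holomorphic in $\beta$.

Choose a local coordinate, a holomorphic frame of $N$, and a unimodular holomorphic frame of $E$, and write
$$
\mathfrak s=\Bigl(\frac{I}{z-w}+A(w)+O(z-w)\Bigr)dw.
$$
A change of the coordinate or of the frame of $N$ adds a scalar form to $A\,dw$. A change of the frame of $E$ replaces $\mathfrak s$ by $h(z)\,\mathfrak s\,h(w)^{-1}$, and hence $A$ by $hAh^{-1}+h'h^{-1}$. So if $A_0$ is the traceless part of $A$, the operators $d-A_0\,dw$ patch to a holomorphic $G$-connection on $E$. This connection is flat, has $(0,1)$-part $D''+\beta$, and depends smoothly on $\beta$. It is the required section.
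\end{proof}

\subsection{The unstable strata}\label{S:unstable}
In Section \ref{S:torelli} we will have to move the complex structure along a path. In this subsection, therefore, $J=J_t$ depends smoothly on $t\in T$, where $T$ is a point or $\RBbb$. The strata are then subsets of $T\times\A$. We suppress $T$ from the notation, and we note that the spaces of forms of a given type are trivial Hilbert bundles over $T$.

Given a smooth splitting $E=L\oplus L^{-1}$ with $\deg L=d\geq1$, write
$$
D=\begin{pmatrix}\nabla&b\\ \theta&\nabla^\ast\end{pmatrix},\qquad b\in\Omega^1(L^2),\quad\theta\in\Omega^1(L^{-2}),
$$
where $\nabla$ is a connection on $L$ and $\nabla^\ast$ is its dual. The subbundle $L$ is holomorphic exactly when $\theta$ has type $(1,0)$. In that case $D$ is flat if and only if
\begin{equation}\label{E:flat}
\nabla''\theta=0,\qquad F_\nabla+b^{0,1}\wedge\theta=0,\qquad\nabla''b^{1,0}+\nabla'b^{0,1}=0.
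\end{equation}
Since $\deg L\neq0$, the second equation forces $\theta\neq0$. Thus $\theta$ is a non-zero holomorphic section of $KL^{-2}$, and $\F_d$ is empty for $d\geq g$. We set
$$
n=\deg KL^{-2}=2g-2-2d,\qquad\mu_d=\dim H^1(L^{-2})=g-1+2d.
$$

The next lemma is standard \cite{AB}. We recall the proof to show that the parameter does no harm.

\begin{lemma}\label{L:strata}
The sets $\A_{\leq d}$ are open. For $d\geq1$, $\A_d$ is a submanifold on which $L$ varies continuously. Its normal space is $H^1(L^{-2})$, and the normal component of $\xi\in\Omega^1(\End_0E)$ is the class of $\xi_{21}^{0,1}$.
\end{lemma}

\begin{proof}
Suppose $(t_i,D_i)\to(t,D)$, where each $D_i$ has type at least $d\geq1$. There are holomorphic maps $s_i:L_i\to E$ with $\deg L_i=d$ and $\Vert s_i\Vert_{L^2}=1$. Represent the $L_i$ by unitary connections with a fixed curvature form on a fixed hermitian line bundle. Modulo gauge, such connections form a compact torus. By elliptic estimates, the $L_i$ and $s_i$ therefore converge along a subsequence, and $s=\lim s_i$ is non-zero and holomorphic. So $D$ has type at least $d$. If its type is exactly $d$, then $s$ is an isomorphism onto $L$, and the images of the $s_i$ converge to $L$. This proves the openness and the continuity.

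Near a given point of $\A_d$, the subbundle is thus the graph of a small $u\in\Omega^0(L^{-2})$. Such a graph is holomorphic if and only if
$$
(\theta+\nabla u-bu^2)^{0,1}=0.
$$
The linearization in $(D,u)$ is $(\xi,\dot u)\mapsto\xi_{21}^{0,1}+\nabla''\dot u$. It is surjective, and $\nabla''$ is injective on $\Omega^0(L^{-2})$ with cokernel $H^1(L^{-2})$. The implicit function theorem gives the remaining assertions.
\end{proof}

\begin{proposition}\label{P:transverse}
For $d\geq1$, $\F$ is a submanifold of $\A$ near $\F_d$, and it is transverse to $\A_d$.
\end{proposition}

\begin{proof}
Both statements follow if, for $D\in\F_d$, the map
$$
\Omega^1(\End_0E)\lra\Omega^2(\End_0E)\oplus H^1(L^{-2}):\ \xi\mapsto\bigl(D\xi,[\xi^{0,1}_{21}]\bigr)
$$
is surjective. Its image has finite codimension. By Serre duality and elliptic regularity, a functional vanishing on the image has the form $\int\tr(s\,D\xi+\omega\wedge\xi)$, where
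$$
Ds=\omega=\begin{pmatrix}0&\omega_{12}\\0&0\end{pmatrix},\qquad s\in\Omega^0(\End_0E),\quad\omega_{12}\in H^0(KL^2).
$$
In particular $s$ is holomorphic, so $s_{21}\in H^0(L^{-2})=0$. The lower left entry of $Ds$ is then $2s_{11}\theta$, so $s_{11}=0$. The upper left entry is then $-s_{12}\theta$, so $s_{12}=0$. Hence $s$ and $\omega$ vanish.
\end{proof}

It follows that $\F_d$ has a complex normal bundle in $\F$, restricted from that of $\A_d$ in $\A$. The Thom isomorphisms give a commutative square
\begin{equation}\label{E:thom}
\begin{CD}
H^{\ast-2\mu_d}_\G(\A_d)@>\sim>>H^\ast_\G(\A_{\leq d},\A_{<d})\\
@VVV@VVV\\
H^{\ast-2\mu_d}_\G(\F_d)@>\sim>>H^\ast_\G(\F_{\leq d},\F_{<d}).
\end{CD}
\end{equation}
It is $\Gamma_2$-equivariant. It is also compatible with restriction to each $t\in T$, since transversality was proved with $t$ held fixed.

For $1\leq d\leq g-1$, define
$$
\widetilde S^nM=\{(L,Z)\in\Pic^d(M)\times S^nM:KL^{-2}\simeq\OO(Z)\}.
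$$
With $\Gamma_2$ acting on $L$ by tensor product, this is a $\Gamma_2$-cover of $S^nM$ (of $T\times S^nM$, when there is a parameter).

\begin{proposition}\label{P:closed}
The map $\F_d\to\widetilde S^nM$ given by $D\mapsto(L,\operatorname{div}\theta)$ induces a $\Gamma_2$-equivariant isomorphism $H^\ast(\widetilde S^nM)\simeq H^\ast_\G(\F_d)$.
\end{proposition}

\begin{proof}
The map is $\G$-invariant and intertwines the actions of $\widehat\G$ and $\Gamma_2$. Fix a smooth splitting $E=L\oplus L^{-1}$ with $\deg L=d$, and let $\F_L\subset\F_d$ be the set where this $L$ is holomorphic. The group $\G$ acts transitively, with local sections, on the space of line subbundles of degree $d$. The stabilizer of $L$ retracts onto the diagonal subgroup $\G_L=\Map(M,\CBbb^\ast)$. Hence $H^\ast_\G(\F_d)=H^\ast_{\G_L}(\F_L)$.

The set $\F_L$ consists of the solutions of \eqref{E:flat}. Consider the $\G_L$-equivariant forgetful maps
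$$
(\nabla'',\theta,\nabla',b^{0,1},b^{1,0})\longmapsto(\nabla'',\theta,\nabla',b^{0,1})\longmapsto(\nabla'',\theta).
$$
The middle space is defined by $\theta\neq0$ and the first two equations. The last space $\mathcal V$ is defined by $\theta\neq0$ and the first equation. We claim that Lemma \ref{L:convex} applies to both maps.

The fibers of the first map are given by the third equation. Its linear part $b^{1,0}\mapsto\nabla''b^{1,0}$ is surjective, because $H^1(KL^2)=0$. The fibers of the second map are given by the second equation. Its linear part is
$$
\Omega^{1,0}\oplus\Omega^{0,1}(L^2)\lra\Omega^2:\ (a,\beta)\mapsto\dbar a+\beta\wedge\theta.
$$
This is surjective, because the forms $\dbar a$ are all the forms of integral zero, and $\int\beta\wedge\theta\neq0$ for some $\beta$. Therefore $H^\ast_{\G_L}(\F_L)=H^\ast_{\G_L}(\mathcal V)$.

A holomorphic section is determined by its divisor up to a constant, and a constant $c\in\G_L$ multiplies $\theta$ by $c^{-2}$. So the fibers of $\mathcal V\to\widetilde S^nM$ are the $\G_L$-orbits, and every stabilizer is $\{\pm1\}$. The bundles $\OO(Z)$ with their canonical sections provide local sections of this map. It is thus a principal $\G_L/\{\pm1\}$-bundle, and the finite group $\{\pm1\}$ has no effect on rational cohomology.
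\end{proof}

\subsection{Covers of symmetric products}
For $\gamma\neq1$, let $\ell_\gamma$ be the rank one rational local system on $M$ with monodromy $\gamma$. Its cohomology is $W_\gamma^-$, in degree one. Let $\ell_\gamma^{(n)}$ be the local system on $S^nM$ whose stalk at $x_1+\cdots+x_n$ is $\bigotimes_i\ell_{\gamma,x_i}$. Let $\mathbf Z\subset S^nM\times M$ be the universal divisor.

\begin{lemma}[cf.\ \cite{Mac} and {\cite[Sect.\ 7]{H}}]\label{L:sym}
\begin{enumerate}
\item The ring $H^\ast(\widetilde S^nM)^{\Gamma_2}=H^\ast(S^nM)$ is generated by the classes $c_1(\OO(\mathbf Z))/z$, $z\in H_\ast(M)$.
\item For $\gamma\neq1$, the $\chi_\gamma$-part of the direct image of $\QBbb$ under $\widetilde S^nM\to S^nM$ is isomorphic to $\ell_\gamma^{(n)}$. Consequently, $H^\ast(\widetilde S^nM)_\gamma$ is $\Lambda^nW_\gamma^-$, in degree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $H^\ast(S^nM)$ is the part of $H^\ast(M^n)$ invariant under permutations. The divisor $\mathbf Z$ pulls back to a sum of diagonals, so the classes in (1) are the sums $\sigma(u)=\sum_i\pr_i^\ast u$, $u\in H^\ast(M)$. For $r\leq n$, the product $\sigma(u_1)\cdots\sigma(u_r)$ is a non-zero multiple of the symmetrization of $u_1\otimes\cdots\otimes u_r\otimes1\otimes\cdots\otimes1$, plus symmetrizations with fewer than $r$ factors different from $1$. Induction on $r$ proves (1).

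The cover is the pull-back of the squaring map $\Pic^d(M)\to\Pic^{2d}(M)$ by $Z\mapsto K(-Z)$, and the Abel-Jacobi map induces Poincar\'e duality on first homology. So moving one point of $Z$ around a loop $c$ tensors $L$ by the element $\delta\in\Gamma_2$ dual to $c$. Such loops generate $\pi_1(S^nM)$, and $\chi_\gamma(\delta)=\gamma(c)$. This identifies the local system. Its cohomology is the permutation invariant part of $H^\ast(M,\ell_\gamma)^{\otimes n}$, which by the sign rule is $\Lambda^nW_\gamma^-$.
\end{proof}

\subsection{Adding the strata}
Let $\gamma\neq1$ and $1\leq d\leq g-1$. By \eqref{E:thom}, Proposition \ref{P:closed}, and Lemma \ref{L:sym} (2), the group $H^\ast_\G(\F_{\leq d},\F_{<d})_\gamma$ is concentrated in the single degree
$$
m_d=2\mu_d+n=4g-4+2d=6g-6-n.
$$
These degrees are even and distinct. So the strata above $d$ do not change the $\chi_\gamma$-part in degree $m_d$, and we may define $\Phi$ as the composite
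\begin{equation}\label{E:phi}
H^n(\widetilde S^nM)_\gamma\simeq H^{m_d}_\G(\F_{\leq d},\F_{<d})_\gamma\lra H^{m_d}_\G(\F_{\leq d})_\gamma\simeq H^{m_d}_\G(\F)_\gamma.
\end{equation}
This definition is also valid with the parameter $t\in T$, and it commutes with restriction to each $t$. In the next theorem the complex structure is fixed.

\begin{theorem}\label{T:cohomology}
\begin{enumerate}
\item Restriction maps $H^\ast_\G(\A)$ onto $H^\ast_\G(\F)^{\Gamma_2}$.
\item For $\gamma\neq1$, $H^\ast_\G(\F)_\gamma$ vanishes outside the degrees $6g-6-n$ with $n=0,2,\ldots,2g-4$. In each of these degrees $\Phi$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{P:open} and Theorem \ref{T:ab}, $H^\ast_\G(\A)\to H^\ast_\G(\F_0)$ is surjective. In particular $H^\ast_\G(\F_0)_\gamma=0$ for $\gamma\neq1$. By induction, $H^\ast_\G(\F_{\leq d})_\gamma$ lives in the degrees $m_1,\ldots,m_d$. So $H^\ast_\G(\F_{<d})_\gamma$ vanishes in degrees $m_d-1$ and $m_d$, and the middle arrow of \eqref{E:phi} is an isomorphism. Since $\F=\F_{\leq g-1}$, this proves (2).

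For (1), we first show that the image of $H^\ast_\G(\A_d)$ contains $H^\ast_\G(\F_d)^{\Gamma_2}$ when $1\leq d\leq g-1$. The subbundles $L$ form a $\G$-equivariant line bundle $\LBbb$ on $\A_d\times M$. Over $\F_d\times M$, the invariant section $\theta$ identifies $K\LBbb^{-2}$ with the pull-back of $\OO(\mathbf Z)$. By Proposition \ref{P:closed} and Lemma \ref{L:sym} (1), the restrictions of the classes $c_1(K\LBbb^{-2})/z$ therefore generate $H^\ast_\G(\F_d)^{\Gamma_2}$.

Now we show by induction on $d$ that $H^\ast_\G(\A)$ maps onto $H^\ast_\G(\F_{\leq d})^{\Gamma_2}$. The case $d=0$ was treated above. Let $x\in H^\ast_\G(\F_{\leq d})^{\Gamma_2}$. After subtracting a class from $\A$, we may assume that $x$ vanishes on $\F_{<d}$. It then comes from a class in $H^\ast_\G(\F_{\leq d},\F_{<d})$, which we may take to be $\Gamma_2$-invariant by averaging. By \eqref{E:thom} and the previous paragraph, this class comes from $H^\ast_\G(\A_{\leq d},\A_{<d})$. So $x$ is the restriction of a class on $\A_{\leq d}$, and that class extends to $\A$ by Theorem \ref{T:ab}.
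\end{proof}

\section{Action of the Torelli group on equivariant cohomology}\label{S:torelli}

\subsection{Action of a diffeomorphism}
Represent an element of $\Tor(M)$ by a diffeomorphism $\phi$ with $\phi(p)=p$. It acts by push-forward on $E$, $\A$, $\F$, and $\G$. We write $\phi^\ast$ for the induced maps on cohomology. Holonomy intertwines push-forward with the action of $\phi$ on $\Hom(\pi,G)$, so under \eqref{E:hol} this is the action considered in Theorem \ref{T:main}.

\begin{proposition}\label{P:action}
\begin{enumerate}
\item The map $\phi^\ast$ is the identity on $H^\ast_\G(\A)$.
\item Let $\gamma\neq1$, and let $\tilde\phi$ be a lift of $\phi$ to $M_\gamma$. For $n=0,2,\ldots,2g-4$, identify $H^n(\widetilde S^nM)_\gamma$ with $\Lambda^nW_\gamma^-$ by Lemma \ref{L:sym}. Then $\phi^\ast\circ\Phi=\Phi\circ\Lambda^n\tilde\phi^\ast$.
\end{enumerate}
\end{proposition}

\begin{proof}
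The action of $\phi$ on $\A\times M$ lifts to $\EBbb$, and $\phi$ fixes $H_\ast(M)$. So it fixes the generators in Theorem \ref{T:ab}. This proves (1).

For (2), choose a smooth path of complex structures with $J_0=J$ and $J_1=\phi_\ast J$. Write $\widetilde S_t$ and $\Phi_t$ for the cover and the map \eqref{E:phi} defined by $J_t$. The $\widetilde S_t$ form a covering of $T\times S^nM$, and lifting paths in the $T$ direction gives a map $\tau:\widetilde S_1\to\widetilde S_0$. Both $\Phi_0$ and $\Phi_1$ are restrictions of the map \eqref{E:phi} for the whole family, whose target is $H^{m_d}_\G(T\times\F)_\gamma=H^{m_d}_\G(\F)_\gamma$. Hence $\Phi_0=\Phi_1\tau^\ast$.

On the other hand, $\phi$ is a biholomorphism $(M,J_0)\to(M,J_1)$ that fixes $\Gamma_2$. It therefore induces a $\Gamma_2$-equivariant map $\phi:\widetilde S_0\to\widetilde S_1$, and by naturality $\phi^\ast\Phi_1=\Phi_0\phi^\ast$. Together these give
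$$
\phi^\ast\Phi_0=\Phi_0\psi^\ast,\qquad\text{where }\psi=\tau\circ\phi:\widetilde S_0\to\widetilde S_0.
$$
The map $\psi$ is a $\Gamma_2$-equivariant lift of $S^n\phi$. It remains to determine which lift it is.

Square roots of the canonical bundle correspond to spin structures on $M$ \cite{A}. These in turn correspond naturally to quadratic refinements of the intersection form on $H_1(M,\ZBbb/2)$ \cite{J}, so $\phi$ fixes each of them. Choose one, and let $\kappa_t$ be the corresponding square root for $J_t$. Then $\phi_\ast\kappa_0\simeq\kappa_1$. Since $n$ is even, the points
$$
\bigl(\kappa_t(-\tfrac n2p),\,np\bigr)\in\widetilde S_t
$$
form a lift of the path $T\times\{np\}$. It follows that $\psi$ fixes the initial point of this lift, and hence the whole fiber over $np$.

By Lemma \ref{L:sym} (2), $\psi$ thus induces an automorphism of $\ell_\gamma^{(n)}$ that covers $S^n\phi$ and is the identity on the stalk at $np$. The automorphism induced by $\tilde\phi$ also covers $S^n\phi$, and it acts on that stalk by $(\pm1)^n=1$. Since $S^nM$ is connected, the two agree. Therefore $\psi^\ast=\Lambda^n\tilde\phi^\ast$.
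\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Part (1) follows from Theorem \ref{T:cohomology} (1) and Proposition \ref{P:action} (1). For $\gamma\neq1$, Theorem \ref{T:cohomology} (2) and Proposition \ref{P:action} (2) give isomorphisms of representations of $\Tor(M)$,
$$
H^{6g-6-q}_{eq.}(\X_0(\pi))_\gamma\simeq
\begin{cases}V(q,\gamma)&q\in S\cup\{0\},\\0&\text{otherwise.}\end{cases}
$$
Since $V(0,\gamma)$ is the trivial representation, this proves part (3). It also proves the decomposition in part (2), and shows that $\PTor(M)$ acts trivially.

Suppose now that $g>2$, so that $2\in S$ and $\dim W_\gamma^-\geq4$. An automorphism of $W_\gamma^-$ that is trivial on $\Lambda^2W_\gamma^-$ preserves every plane, hence every line, and so it is $\pm I$. Thus the kernel of the action is exactly $\PTor(M)$.

To see that $\PTor(M)\neq\Tor(M)$, take an essential separating simple closed curve $c$, and choose $\gamma$ non-trivial on both sides of it. The preimage of $c$ consists of two curves $c_1$, $c_2$, which together cut $M_\gamma$ into two connected pieces. Hence $[c_1]=-[c_2]\neq0$, and the Poincar\'e dual $v$ of $[c_1]$ lies in $W_\gamma^-$. The Dehn twist about $c$ belongs to $\Tor(M)$. It lifts to the product of the twists about $c_1$ and $c_2$, which acts by $x\mapsto x\pm2\langle x,v\rangle v$. The intersection form is non-degenerate on $W_\gamma^-$, so this is a non-trivial transvection of $W_\gamma^-$, and it is not $\pm I$. \qed

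\end{document}
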